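\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
Buckmaster constructed non-trivial $C^{1/5-\eps}$ solutions of the 3D incompressible Euler equations, compactly supported in time, which are $C^{1/3-\eps}$ in space outside a set of times of Hausdorff dimension less than $1$. We give a short, self-contained proof of this theorem. One explicit perturbation is used twice in each step: first on consecutive time intervals, then on the short windows left between them. There is no gluing, no mollification and no singular integral estimate, and the pressure is identically zero.
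\end{abstract}

\title[Onsager's conjecture almost everywhere in time]{A short proof of Onsager's conjecture\\ almost everywhere in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $\T^3=\R^3/(2\pi\Z)^3$. We consider distributional solutions on $\T^3$ of the \emph{incompressible Euler equations}
\begin{equation}\label{e:euler}
\partial_t v+\div (v\otimes v)+\nabla p=0,\qquad \div v=0 .
\end{equation}
Smooth solutions have constant \emph{kinetic energy} $\frac12\int_{\T^3}|v|^2\,dx$. Onsager \cite{Onsager} predicted that this remains true for solutions of H\"older class $C^\beta$ when $\beta>1/3$, and that it can fail when $\beta<1/3$.

After work of Eyink \cite{Eyink}, the first prediction was proved by Constantin, E and Titi \cite{CET}, whose result covers $L^3_tC^\beta_x$. In the other direction, De Lellis and Sz\'ekelyhidi \cite{DS13,DS14} developed an iteration in the spirit of Nash \cite{Nash} and obtained non-conservative solutions for $\beta<1/10$. The range was extended to $\beta<1/5$ by Isett \cite{IsettBook} and by Buckmaster, De Lellis, Isett and Sz\'ekelyhidi \cite{BDIS}. Buckmaster \cite{Buckmaster} then reached every $\beta<1/3$ at almost every time, and solutions in $L^1_tC^\beta_x$ followed in \cite{BDS}. Finally Isett \cite{Isett} reached every $\beta<1/3$ at all times; see also \cite{BDSV,GR}.

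The purpose of this note is to prove Buckmaster's theorem by elementary means, in the following form.

\begin{theorem}\label{t:main}
Let $0<\eps<1/5$. There is a non-zero vector field $v\in C^{1/5-\eps}(\T^3\times(-1,1),\R^3)$, with compact support in time, such that:
\begin{itemize}
\item[(i)] $v$ solves \eqref{e:euler} in the sense of distributions with $p\equiv0$;
\item[(ii)] $v(\cdot,t)\in C^{1/3-\eps}(\T^3)$ for all $t$ outside a set $\Omega\subset(-1,1)$ of Hausdorff dimension at most $1-3\eps$;
\item[(iii)] $v\in L^3((-1,1),C^{1/3-\eps}(\T^3))$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.1]{Buckmaster}. There the pressure is required to lie in $C^{2/5-2\eps}$, and in $C^{2/3-2\eps}$ at times outside $\Omega$, which is automatic for $p\equiv0$. The codimension of $\Omega$ is bounded below there by a multiple of $\eps^2$, and here by $3\eps$.

\medskip

\noindent{\bf Relation to earlier proofs.}
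The proof in \cite{Buckmaster} builds on the estimates of \cite{BDIS} for Beltrami flows and propagates two families of bounds. The shortest other route we know is the version of Isett's proof in \cite{BDSV}. It gives more than (ii), namely $\Omega=\emptyset$, which we do not recover. It requires a gluing step, based on local existence and stability for the Euler equations and on a Calder\'on--Zygmund commutator estimate. (In \cite{GR} gluing is replaced by repeated solution of the linearized equations.) All these proofs also use mollification, a non-local inverse of the divergence, stationary phase estimates and super-exponentially growing frequencies. None of these tools is needed below. At each step we solve only the ordinary differential equation for the particle paths, and every error term is given by an explicit formula.

Several ingredients are borrowed. The Euler--Reynolds system comes from \cite{DS13}, and phases transported by the flow from \cite{IsettBook,BDIS}. Mikado flows, and the way they are composed with the flow map, are due to Daneri and Sz\'ekelyhidi \cite{DaSz}. The idea that sharp time cut-offs give better bounds at most times is Buckmaster's \cite{Buckmaster}. Isett and Oh \cite{IO} used second-order potentials to respect angular momentum, together with Galilean invariant estimates and geometrically growing frequencies. The tensor $T$ in \eqref{e:T} comes from a Beltrami stress function, as in elasticity, and the majorant estimates of Section \ref{s:gevrey} are classical. Mikado flows were used without gluing, by a different method and for $\beta<1/7$, in \cite{DK}. What we believe to be new is the treatment of the windows described next, and the use of Gevrey norms in place of mollification in this iteration.

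\subsection{The Euler--Reynolds system and the iteration scheme}

We work with smooth solutions $(v,R)$ on $\T^3\times\R$ of
\begin{equation}\label{e:ER}
\partial_t v+\div(v\otimes v)=\div R,\qquad \div v=0,
\end{equation}
where $R$ is a symmetric matrix field and $(\div R)^i=\partial_jR^{ij}$. We do not ask $R$ to be trace-free, and no pressure appears. Repeated component indices are summed. Norms of vectors and tensors are maxima over the components, and $\|\cdot\|_0$ is the supremum norm.

Here is the idea. Suppose that $R$ has size $u^2$ and $\nabla v$ has size $1/\tau$, and fix a large number $\Lambda$. On a time interval shorter than $\tau$, a Mikado flow of amplitude $u$ carried by $v$ lowers the stress to $u^2/\Lambda$ and raises the gradient to $\Lambda/\tau$. The known difficulty is to pass from one interval to the next: the tubes of the two flows are deformed differently, and they collide if both are present at once.

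We switch each flow off before switching the next one on, within a \emph{window} of length comparable to $\tau/\Lambda$. In the window the stress is not lowered, but it is still of size $u^2$. Moreover, the window is just short enough for the same construction to apply to it again, with $\tau/\Lambda$ in place of $\tau$. Different windows are disjoint, so this second correction causes no collisions.

After both corrections the stress has size $u^2/\Lambda$ at all times. The gradient has size $\Lambda^2/\tau$ in the windows and $\Lambda/\tau$ elsewhere, and these two rates give the exponents $1/5$ and $1/3$. The windows occupy a fraction $1/\Lambda$ of the time, so the time integral of the gradient grows only by a factor of order $\Lambda$. This gives the bound on the dimension of $\Omega$.

\subsection{The main iteration proposition and the proof of Theorem \ref{t:main}}

\begin{proposition}\label{p:iterate}
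There is an absolute constant $K\ge2$ with the following property. Let $\Lambda\ge K$ and $U_q=(K/\Lambda)^{q/2}$. Then there are solutions $(v_q,R_q)$ of \eqref{e:ER} vanishing for $|t|\ge3/4$, and $1$-Lipschitz functions $\tau_q:\R\to(0,1]$, such that $\|v_0\|_0=1$, $\tau_0$ is constant, and for all $q\ge0$
\begin{gather}
\|v_{q+1}-v_q\|_0\le KU_{q+1},\qquad \|R_q\|_0\le U_{q+1}^2,\label{e:C0}\\
|\nabla v_q|\le \frac1{\tau_q(t)},\qquad |\partial_tv_q+v_q\cdot\nabla v_q|\le\frac1{\tau_q(t)},\label{e:C1}\\
\frac{\tau_q}{K\Lambda^2}\le\tau_{q+1}\le\frac{\tau_q}{\Lambda},\qquad
\int_{-1}^1\frac{dt}{\tau_{q+1}}\le K\Lambda\int_{-1}^1\frac{dt}{\tau_q}.\label{e:tau}
\end{gather}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $\Lambda=(2K)^{6/\eps}$, so that $K\Lambda^{-\eps/6}=1/2$, and put $w_q=v_q-v_{q-1}$. In this proof $C$ may depend on $\eps$, but not on $q$ or $t$. By \eqref{e:C0},
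\[
\sum_{q\ge1}\|w_q\|_0\le2K(K/\Lambda)^{1/2}<1=\|v_0\|_0 .
\]
Thus $v_q$ converges uniformly to a non-zero field $v$, which vanishes for $|t|\ge3/4$. Since $R_q\to0$ uniformly, (i) holds.

The $v_q$ are uniformly bounded, so \eqref{e:C1} and \eqref{e:tau} give $|\nabla_{x,t}w_q|\le C/\tau_q(t)\le C(K\Lambda^2)^q$. For $\beta=1/5-\eps$, interpolation yields
\[
\|w_q\|_{C^\beta_{x,t}}\le CU_q^{1-\beta}(K\Lambda^2)^{q\beta}\le C(K\Lambda^{-5\eps/2})^q\le C2^{-q}.
\]
Hence $v\in C^{1/5-\eps}$.

Now let $\beta=1/3-\eps$ and $d=3\beta=1-3\eps$. Interpolation at a fixed time and \eqref{e:tau} give
\begin{equation}\label{e:slice}
\|w_q(\cdot,t)\|_{C^\beta}\le C\big(K\Lambda^{-1/3-\eps/2}\big)^q\,\tau_q(t)^{-\beta},
\qquad \int_{-1}^1\frac{dt}{\tau_q}\le C(K\Lambda)^q .
\end{equation}
Set $r_q=\Lambda^{-q(1+\eps)/d}$, and let $\Omega$ be the set of $t\in(-1,1)$ such that $\tau_q(t)<r_q$ for infinitely many $q$. If $t\notin\Omega$, then $\|w_q(\cdot,t)\|_{C^\beta}\le C(K\Lambda^{-\eps/6})^q=C2^{-q}$ for all large $q$, so $v(\cdot,t)\in C^\beta$.

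To estimate the dimension of $\Omega$, divide $(-1,1)$ into equal intervals of length between $r_q/2$ and $r_q$. If one of them meets $\{\tau_q<r_q\}$, then $\tau_q\le2r_q$ on all of it, and it contributes at least $1/4$ to the integral in \eqref{e:slice}. So $\{\tau_q<r_q\}\cap(-1,1)$ is covered by at most $C(K\Lambda)^q$ of these intervals. As
\[
\sum_q(K\Lambda)^qr_q^d=\sum_q(K\Lambda^{-\eps})^q<\infty,
\]
the set $\Omega$ has zero $d$-dimensional Hausdorff measure. This proves (ii).

Finally $\tau_q^{-3\beta}\le\tau_q^{-1}$, so \eqref{e:slice} gives $\|w_q\|_{L^3_tC^\beta_x}\le C(K^{4/3}\Lambda^{-\eps/2})^q\le C2^{-q}$. This proves (iii).
\end{proof}

\subsection{Plan of the paper}
Section \ref{s:prelim} introduces the norms, the Mikado profiles and two algebraic identities. The perturbation on a single time interval is constructed in Section \ref{s:construction} and estimated in Section \ref{s:estimates}. In Section \ref{s:conclusion} we apply it twice and prove Proposition \ref{p:iterate}.

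\section{Preliminaries}\label{s:prelim}

\subsection{Gevrey norms}\label{s:gevrey}

Each step of the iteration uses up a few derivatives of $v$ and $R$. We therefore control all derivatives at once, in a norm for which differentiation costs only a fixed change of radius. If $g$ is smooth near the origin of $\R^n$, with Taylor series $\sum g_\alpha y^\alpha$, we put
\[
[g]_r=\sum_{\alpha\ne0}|g_\alpha|\frac{r^{|\alpha|}}{|\alpha|!},\qquad |g|_r=|g(0)|+[g]_r .
\]

\begin{lemma}\label{l:gevrey}
The following inequalities hold.
\begin{itemize}
\item[(a)] $|gh|_r\le|g|_r|h|_r$, and $[g]_{\delta r}\le\delta[g]_r$ for $0\le\delta\le1$.
\item[(b)] $|\partial_jg|_{r/2}\le3r^{-1}[g]_r$.
\item[(c)] If $h$ is vector valued, $h(0)=0$ and $[h]_r\le\sigma$, then $[g\circ h]_r\le[g]_\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from $(m+n)!\ge m!\,n!$ and the definition, and (b) from $n^22^{1-n}\le3$. For positive integers $n_1,\dots,n_j$ we have $(n_1+\dots+n_j)!\ge j!\,n_1!\cdots n_j!$, because there are at least $j!$ words in which the $i$th letter of an alphabet occurs $n_i$ times. Hence $[h^\alpha]_r\le\sigma^{|\alpha|}/|\alpha|!$ for $\alpha\neq0$. Multiplying by $|g_\alpha|$ and summing gives (c).
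\end{proof}

We call $g$ \emph{Gevrey} on a set if, for some $r>0$, $|g(y+\cdot)|_r$ is bounded as $y$ ranges over that set. Equivalently, $|\partial^\alpha g|\le C^{|\alpha|+1}(|\alpha|!)^2$ there. Real analytic functions are Gevrey on compact sets. We fix a Gevrey function $\theta:\R\to[0,1]$ which is supported in $(-1,1)$ and equals $1$ on $[-\frac12,\frac12]$. Such a function can be built from $e^{-1/s}$ in the usual way; see also \cite[Section 1.3]{Hormander}.

\subsection{Estimates at a given scale}

Let $v$ be a smooth velocity field and write $D_t=\partial_t+v\cdot\nabla$. Given a point $z=(x,t)$, a speed $U>0$, a time $\tau>0$ and a \emph{drift} $b\in\R^3$, we view a function $f$ in the moving frame
\begin{equation}\label{e:frame}
f^\sharp(y,s)=f\big(x+\tau(Uy+sb),\,t+\tau s\big),
\end{equation}
and we define $|f|_{U,\tau}=|f^\sharp|_1$ and $[f]_{U,\tau}=[f^\sharp]_1$. These quantities depend on $z$. Unless we say otherwise, the drift is $b=v(z)$. The coefficient of $y^\alpha s^j$ in $f^\sharp$ is
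\begin{equation}\label{e:coeff}
\frac{U^{|\alpha|}\tau^{|\alpha|+j}}{\alpha!\,j!}\,\partial_x^\alpha(\partial_t+b\cdot\nabla)^jf(z).
\end{equation}
In particular both quantities increase with $U$ and $\tau$, and $|f^\sharp|_r=|f|_{U,r\tau}$.

We write
\[
f=O(M)\ \text{ at scale }(U,\tau)\qquad\text{if}\qquad |f|_{U,\tau/C}\le CM
\]
at each point $z$ under consideration. Thus $f-f(z)=O(M)$ means $[f]_{U,\tau/C}\le CM$. From now on, constants never depend on $z$ or on the parameters $U,u,\tau,\Lambda,K,q$. In a conditional statement, the constants in the conclusion depend only on those in the hypotheses.

Lemma \ref{l:gevrey} gives the following rules at scale $(U,\tau)$.
\begin{itemize}
\item[(R1)] $O(M)+O(M)=O(M)$ and $O(M)\,O(M')=O(MM')$.
\item[(R2)] If $f-f(z)=O(M)$, then $\nabla f=O(M/(U\tau))$. If in addition $v-v(z)=O(U)$, then $D_tf=O(M/\tau)$.
\item[(R3)] If $f-f(z)=O(1)$ and $g$ is a fixed function which is Gevrey on the range of $f$, then $g(f)=O(1)$.
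\item[(R4)] An estimate $f=O(M)$ remains true if the drift is changed by at most $CU$, or if $U$ and $\tau$ are decreased.
\end{itemize}
Indeed, (R1) follows from (a). Rule (R2) follows from (b) and the identity $D_t=(\partial_t+b\cdot\nabla)+(v-b)\cdot\nabla$. For (R3), use (a) to make $[f^\sharp]_r$ smaller than the radius attached to $g$, and apply (c). For (R4), a change of drift from $b$ to $b'$ composes $f^\sharp$ with the bounded linear map $(y,s)\mapsto(y+s(b'-b)/U,s)$, so (c) applies again.

\begin{lemma}[Flow map]\label{l:flow}
Let $I$ be an interval with $|I|\le\tau$, and let $t_*\in I$. Suppose that $v-v(z)=O(U)$ at scale $(U,\tau)$ on $\T^3\times I$. Let $\Phi:\R^3\times\R\to\R^3$ solve
\begin{equation}\label{e:Phi}
D_t\Phi=0,\qquad\Phi(x,t_*)=x .
\end{equation}
Then $\Phi-\Phi(z)=O(U\tau)$ at scale $(U,\tau)$ for times in $I$.
\end{lemma}

\begin{proof}
Fix $z$. Passing to the coordinates \eqref{e:frame} and replacing $v$ by $(v^\sharp-v(z))/U$, we may assume that $z=0$, $v(0)=0$ and $U=\tau=1$; periodicity plays no role here. Then $|t_*|\le1$ and $|D_tv|\le C$. So $|v|\le C$ on the particle path through $0$, for times in $I$. By (R4), the field $V=(v,1)$ on $\R^4$ satisfies $|V(z'+\cdot)|_{r_0}\le C$ at each point $z'$ of this path, for a constant $r_0>0$.

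For $0\le\sigma\le1$ define $Y_\sigma(x,t)\in\R^4$ by
\[
\partial_\sigma Y_\sigma=(t_*-t)\,V(Y_\sigma),\qquad Y_0(x,t)=(x,t).
\]
Then $Y_1=(\Phi,t_*)$, and $Y_\sigma(0)$ lies on the path above. Let $m(\sigma)$ be the sum defining $[Y_\sigma]_r$, truncated at some order $N$. It is continuous in $\sigma$, and $m(0)=r$. As long as $m\le r_0$, parts (a) and (c) of Lemma \ref{l:gevrey} bound the truncated sum for $[V(Y_\sigma)]_r$ by $Cm(\sigma)/r_0$. Hence
\[
m(\sigma)\le r+C\int_0^\sigma\big(r+m(\sigma')\big)\,d\sigma' ,
\]
and Gr\"onwall's inequality gives $m\le C'r$, with $C'$ independent of $N$. Choose $r$ with $C'r<r_0$. By continuity the bound holds up to $\sigma=1$. Letting $N\to\infty$ gives $[\Phi]_r\le r_0$.
\end{proof}

\subsection{Geometric preliminaries}\label{s:geometry}

Let $k$ range over the six vectors $e_i\pm e_j$, $1\le i<j\le3$. The matrices $k\otimes k$ form a basis of the symmetric matrices, and $\Id=\frac14\sum_kk\otimes k$. Taking square roots of the coordinates in this basis, we get real analytic functions $\gamma_k$ near a closed ball $\mathcal B$ around $\Id$ with
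\begin{equation}\label{e:split}
Q=\sum_k\gamma_k(Q)^2\,k\otimes k\qquad\text{for all symmetric }Q\in\mathcal B .
\end{equation}

\begin{lemma}[Mikado profiles, cf.\ \cite{DaSz}]\label{l:mikado}
There are Gevrey functions $H_k,G_k$ on $\T^3$ with $k\cdot\nabla H_k=k\cdot\nabla G_k=0$, such that the functions $\psi_k=\Delta H_k$ have pairwise disjoint supports and $\Delta G_k=\psi_k^2-1$.
\end{lemma}

\begin{proof}
Consider the closed lines $\ell_k=y_k+\R k$ in $\T^3$. Two of them meet only if $y_k-y_{k'}$ lies in the null set $\R k+\R k'\subset\T^3$, so we can choose them disjoint. For a small $r>0$, let $H_k$ be the multiple of $\theta(\dist(\cdot,\ell_k)^2/r^2)$ for which $\psi_k^2$ has mean $1$. Let $G_k$ be the convolution of $\psi_k^2-1$ with the Green function of $\T^3$. This kernel is integrable, so $G_k$ is Gevrey. It is also invariant under translation along $k$.
\end{proof}

\subsection{The operator $\mathcal S$}

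For a tensor field $B^{ijm}$ which is antisymmetric in $i,j$, define the symmetric matrix field
\[
(\mathcal SB)^{ij}=\partial_m\big(B^{imj}+B^{jmi}\big).
\]
Since $\partial_j\partial_mB^{jmi}=0$, we have
\begin{equation}\label{e:S}
(\div\mathcal SB)^i=\partial_j\partial_mB^{ijm}.
\end{equation}
This first-order differential operator takes the place of the usual inverse divergence. We will also use that, if $\div v=0$, every vector field $f$ satisfies
\begin{equation}\label{e:commute}
D_t\,\partial_mf^m=\partial_m\big(D_tf^m-f^n\partial_nv^m\big).
\end{equation}

\section{The construction of the perturbation}\label{s:construction}

\begin{proposition}\label{p:interval}
There is an absolute constant $c_0\in(0,1]$ with the following property. Let $\Lambda\ge1$, $0<\tau\le1$ and $0<U/\Lambda\le u\le U\le1$. Let $(v,R)$ solve \eqref{e:ER}, and let $I$ be a compact interval with $|I|\le\tau$. Suppose that on $\T^3\times I$ we have $|I|\,|\nabla v|\le c_0$ and
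\[
v-v(z)=O(U),\qquad R=O(u^2)\qquad\text{at scale }(U,\tau).
\]
Then there are a smooth divergence-free field $W$ and smooth symmetric matrix fields $S,E,F$ on $\T^3\times I$ such that
\begin{equation}\label{e:identities}
\begin{gathered}
\div S=W,\qquad \div F=\div(W\otimes W+R),\\
\div E=\partial_tW+\div(v\otimes W+W\otimes v),
\end{gathered}
\end{equation}
and, at scale $(u,\tau/\Lambda)$,
\begin{equation}\label{e:bounds}
v-v(z),\ W=O(u),\qquad S=O(u^2\tau/\Lambda),\qquad E,\,F=O(u^2/\Lambda).
\end{equation}
If $R$ vanishes on $\T^3\times I$, then so do $W,S,E,F$.
\end{proposition}

By \eqref{e:identities}, for every smooth function $\chi(t)$ supported in the interior of $I$, the pair
\begin{equation}\label{e:update}
\big(v+\chi W,\ \ (1-\chi^2)R+\chi'S+\chi E+\chi^2F\big)
\end{equation}
is again a solution of \eqref{e:ER}. Note that $W,S,E,F$ do not depend on $\chi$.

In the rest of this section we define these fields and check \eqref{e:identities}. If $R$ vanishes on $\T^3\times I$, we take them to be zero.

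\subsection{The amplitudes}

Fix $t_*\in I$ and let $\Phi$ solve \eqref{e:Phi}. Write $\nabla\Phi$ for the matrix with entry $\partial_m\Phi^\mu$ in row $\mu$ and column $m$. Since $D_t\nabla\Phi=-\nabla\Phi\nabla v$, we have $|\nabla\Phi-\Id|\le Cc_0$ for times in $I$, with $C$ absolute. Let $\rho$ be a constant multiple of $u^2$, large enough that $|R|\le c_0\rho$ on $\T^3\times I$. We fix $c_0$ so small that these two bounds imply $|\nabla\Phi-\Id|\le1/6$ and
\[
Q:=\nabla\Phi\,(\Id-R/\rho)\,\nabla\Phi^T\in\mathcal B .
\]
For $l=1,2,3$ and $k$ as in Section \ref{s:geometry}, set
\begin{gather*}
a_k=\rho^{1/2}\gamma_k(Q),\qquad V_k=(\nabla\Phi)^{-1}k,\qquad N_l=(\nabla\Phi)^{-1}e_l,\\
\omega_{kl}^{ij}=V_k^iN_l^j-N_l^iV_k^j .
\end{gather*}
Then \eqref{e:split} gives
\begin{equation}\label{e:cancel}
\sum_ka_k^2\,V_k\otimes V_k=\rho\,\Id-R .
\end{equation}

\subsection{The velocity}

Let $\lambda=\lceil\Lambda/(u\tau)\rceil$, so that $\Lambda/(u\tau)\le\lambda\le2\Lambda/(u\tau)$. Since $\lambda$ is an integer and $\Phi-x$ is periodic, the following fields are periodic:
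\begin{equation}\label{e:W}
B^{ijm}=\frac1{\lambda^2}\sum_{k,l}a_k\,\omega_{kl}^{ij}\,N_l^m\,H_k(\lambda\Phi),\qquad
A^{ij}=\partial_mB^{ijm},\qquad W^i=\partial_jA^{ij}.
\end{equation}
Both $B$ and $A$ are antisymmetric in $i,j$, so $\div W=0$.

\subsection{The stresses}

Put $S=\mathcal SB$. Then $\div S=W$ by \eqref{e:S}.

Next put
\[
\dot B^{ijm}=D_tB^{ijm}-B^{ijn}\partial_nv^m,\qquad
E^{ij}=(\mathcal S\dot B)^{ij}-A^{in}\partial_nv^j-A^{jn}\partial_nv^i .
\]
The tensor $\dot B$ is antisymmetric in $i,j$, and $E$ is symmetric. Applying \eqref{e:commute} twice, and using the antisymmetry of $A$, we find
\[
D_tW^i=\partial_j\big(\partial_m\dot B^{ijm}-A^{in}\partial_nv^j\big),\qquad
W\cdot\nabla v^i=-\partial_j\big(A^{jn}\partial_nv^i\big).
\]
By \eqref{e:S}, $\div E=D_tW+W\cdot\nabla v$. This is the required identity, because $v$ and $W$ are divergence free.

Finally put
\begin{equation}\label{e:T}
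T^{ij}=\frac1{\lambda^2}\,\partial_m\partial_n\sum_{k,l}a_k^2\,\omega_{kl}^{im}\,\omega_{kl}^{jn}\,G_k(\lambda\Phi),\qquad
F=W\otimes W+R-\rho\,\Id-T .
\end{equation}
The matrix $T$ is symmetric, and $\partial_jT^{ij}=0$ because $\omega_{kl}^{jn}$ is antisymmetric. As $\rho$ is constant, $\div F=\div(W\otimes W+R)$. This proves \eqref{e:identities}.

\section{Estimates on the perturbation and on the stresses}\label{s:estimates}

We now prove \eqref{e:bounds}. Call $(U,\tau)$ the \emph{coarse} scale and $(u,\tau/\Lambda)$ the \emph{fine} scale. By (R4), coarse estimates also hold at the fine scale. By (R2), a spatial derivative costs a factor $\lambda$ at the fine scale, but only $1/(U\tau)\le\lambda/\Lambda$ at the coarse scale.

\subsection*{Coefficients and phase}
Lemma \ref{l:flow} and (R1)--(R3) give, at the coarse scale,
\begin{equation}\label{e:coarse}
\nabla\Phi,\ V_k,\ N_l,\ \omega_{kl}=O(1),\qquad a_k=O(u),\qquad\nabla v=O(1/\tau).
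\end{equation}
By Lemma \ref{l:gevrey}(a), $[v]_{u,\tau/(C\Lambda)}\le\Lambda^{-1}[v]_{U,\tau/C}\le CU/\Lambda\le Cu$. This is the first bound in \eqref{e:bounds}.

We gain more for $\Phi$. Look at the coefficients \eqref{e:coeff} of $\Phi^\sharp$ at the fine scale. The term linear in $s$ vanishes, because $D_t\Phi=0$. The terms linear in $y$ are bounded by $Cu\tau/\Lambda$. The terms of degree at least two contribute to $[\Phi]_{u,\tau/(C\Lambda)}$ at most
\[
\Lambda^{-2}[\Phi]_{U,\tau/C}\le CU\tau/\Lambda^2\le Cu\tau/\Lambda .
\]
So $\lambda(\Phi-\Phi(z))=O(1)$ at the fine scale. By (R3), for every fixed Gevrey function $g$ on $\T^3$,
\begin{equation}\label{e:fast}
g(\lambda\Phi)=O(1)\qquad\text{at the fine scale.}
\end{equation}
All the remaining estimates of this section are at the fine scale.

\subsection*{Estimates on $W$, $S$ and $E$}
From \eqref{e:coarse} and \eqref{e:fast} we get $B=O(u/\lambda^2)$. Since $D_t$ annihilates $H_k(\lambda\Phi)$, it acts only on the coefficients in \eqref{e:W}, where it costs $1/\tau$ by (R2). Hence $\dot B=O(u/(\lambda^2\tau))$. Taking spatial derivatives, we obtain
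\[
W=O(u),\qquad A,\,S=O(u/\lambda),\qquad E=O(u/(\lambda\tau)).
\]
As $1/\lambda\le u\tau/\Lambda$, these are the bounds in \eqref{e:bounds}.

\subsection*{Estimate on $F$}
Suppose that $f=O(M)$ at the coarse scale and that $g$ is as in \eqref{e:fast}. Then
\begin{equation}\label{e:leading}
\lambda^{-2}\partial_m\partial_n\big(f\,g(\lambda\Phi)\big)
=f\,\partial_m\Phi^\mu\,\partial_n\Phi^\nu\,(\partial_\mu\partial_\nu g)(\lambda\Phi)+O(M/\Lambda),
\end{equation}
because in each omitted term a derivative falls on $f$ or on $\nabla\Phi$. By definition,
\[
N_l^m\partial_m\Phi^\mu=\delta_l^\mu,\qquad \omega_{kl}^{im}\partial_m\Phi^\mu=V_k^i\delta_l^\mu-N_l^ik^\mu .
\]
The term with $k^\mu$ drops out when contracted with derivatives of $H_k$ or $G_k$. Applying \eqref{e:leading} to \eqref{e:W} and \eqref{e:T}, and summing over $l$, we therefore get from Lemma \ref{l:mikado}
\begin{align*}
W&=\sum_ka_k\,\psi_k(\lambda\Phi)\,V_k+O(u/\Lambda),\\
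T&=\sum_ka_k^2\,\big(\psi_k^2(\lambda\Phi)-1\big)\,V_k\otimes V_k+O(u^2/\Lambda).
\end{align*}
The $\psi_k$ have disjoint supports, so
\[
W\otimes W-T=\sum_ka_k^2\,V_k\otimes V_k+O(u^2/\Lambda).
\]
By \eqref{e:cancel}, $F=O(u^2/\Lambda)$. This completes the proof of Proposition \ref{p:interval}.\qed

\section{Choice of the time intervals and conclusion of the proof}\label{s:conclusion}

We prove Proposition \ref{p:iterate} by induction. The inductive hypothesis is that, at every point $z=(x,t)$ and with drift $v_q(z)$,
\begin{equation}\label{e:induction}
[v_q]_{U_q,\tau_q(t)}\le U_q,\qquad |R_q|_{U_q,\tau_q(t)}\le U_{q+1}^2 .
\end{equation}
By \eqref{e:coeff}, this implies \eqref{e:C1} and the bound on $R_q$ in \eqref{e:C0}.

\subsection{The initial pair}

For a large integer $\lambda_0$, let
\[
v_0=\theta(2t)\sin(\lambda_0x_3)\,e_1,\qquad
R_0=-\frac2{\lambda_0}\,\theta'(2t)\cos(\lambda_0x_3)\,(e_1\otimes e_3+e_3\otimes e_1).
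\]
This pair solves \eqref{e:ER} and vanishes for $|t|\ge1/2$, and $\|v_0\|_0=1$. At scale $(1,1/\lambda_0)$ we have $v_0=O(1)$ and $R_0=O(1/\lambda_0)$, uniformly in $\lambda_0$. This is clear for drift $0$, and so it holds for drift $v_0(z)$ by (R4). By Lemma \ref{l:gevrey}(a), there is a constant $C$ such that $[v_0]_{1,\tau_0}\le1$ and $|R_0|_{1,\tau_0}\le C/\lambda_0$ for $\tau_0=1/(C\lambda_0)$. Taking $\lambda_0$ large in terms of $\Lambda$, we obtain \eqref{e:induction} for $q=0$, with $\tau_0\le1/8$.

\subsection{The inductive step}

Write $(v,R,\tau,U,u)$ for $(v_q,R_q,\tau_q,U_q,U_{q+1})$. About the amplitudes we use only that $U/\Lambda\le u\le U\le1$. All constants below are absolute, and $K$ is chosen at the end.

\subsubsection*{The first correction}
Put $c=c_0/4$. Define $t_i$, $i\in\Z$, by $\int_0^{t_i}dt/\tau=ci$, and let $I_i=[t_i,t_{i+1}]$ and $\sigma_i=\tau(t_i)$. Since $|(\log\tau)'|\le1/\tau$ almost everywhere,
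\begin{equation}\label{e:grid}
\frac{\sigma_i}2\le\tau\le2\sigma_i\ \text{ on }I_{i-1}\cup I_i,\qquad
\frac{c\sigma_i}2\le|I_{i-1}|,\,|I_i|\le2c\sigma_i .
\end{equation}
On $I_i$ we may thus use $\sigma_i$, $\sigma_{i+1}$ and $\tau(t)$ interchangeably in estimates of the form $f=O(M)$. By \eqref{e:C1} we have $|I_i|\,|\nabla v|\le c_0$ there. So Proposition \ref{p:interval} applies on each $I_i$, with $\sigma_i$ in place of $\tau$. Denote the resulting fields on each interval by $W,S,E,F$. By \eqref{e:bounds} there is a constant $C_1$ such that
\begin{equation}\label{e:gradient}
|\nabla v|+|\nabla W|\le C_1\Lambda/\sigma_i\qquad\text{on }I_{i-1}\text{ and on }I_i .
\end{equation}

Only now do we choose the windows. Let
\[
\kappa=\min\Big\{\frac c8,\frac{c_0}{2C_1}\Big\},\qquad h_i=\frac{\kappa\sigma_i}\Lambda,\qquad J_i=[t_i-h_i,t_i+h_i],\qquad J=\bigcup_iJ_i .
\]
By \eqref{e:grid}, the $J_i$ are disjoint and $J_i\subset I_{i-1}\cup I_i$. Define
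\[
\chi(t)=1-\sum_i\theta\Big(\frac{2(t-t_i)}{h_i}\Big),\qquad \eta(t)=\sum_i\theta\Big(\frac{t-t_i}{h_i}\Big).
\]
Both take values in $[0,1]$. The function $\chi$ vanishes near each $t_i$, and $\eta$ is supported in the interior of $J$. At scale $(u,\tau/\Lambda)$ we have $\chi,\eta=O(1)$ and $\chi',\eta'=O(\Lambda/\tau)$.

Define $(\tilde v,\tilde R)$ by \eqref{e:update} on each $I_i$. This is a smooth solution of \eqref{e:ER}, and $\|\tilde v-v\|_0\le Cu$. By \eqref{e:bounds}, at scale $(u,\tau/\Lambda)$,
\begin{equation}\label{e:first}
\tilde v-\tilde v(z)=O(u),\qquad \tilde R=O(u^2).
\end{equation}
If $|t-t_i|>h_i/2$ for all $i$, then $\chi\equiv1$ near $t$, so that $\tilde R=E+F$ there. At the same scale, this gives
\begin{equation}\label{e:outside}
\tilde R=O(u^2/\Lambda)\qquad\text{whenever }|t-t_i|>h_i/2\text{ for all }i .
\end{equation}
By (R4), both \eqref{e:first} and \eqref{e:outside} also hold with drift $\tilde v(z)$.

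\subsubsection*{The second correction}
We have $|J_i|\le\sigma_i/\Lambda$, and \eqref{e:gradient} gives $|J_i|\,|\nabla\tilde v|\le2\kappa C_1\le c_0$ on $J_i$. In view of \eqref{e:first}, Proposition \ref{p:interval} applies to $(\tilde v,\tilde R)$ on $J_i$, with $(u,u,\sigma_i/\Lambda)$ in place of $(U,u,\tau)$. It gives fields which satisfy, at scale $(u,\tau/\Lambda^2)$,
\[
\tilde W=O(u),\qquad\tilde S=O(u^2\tau/\Lambda^2),\qquad\tilde E,\,\tilde F=O(u^2/\Lambda).
\]
Following \eqref{e:update}, we define the next solution of \eqref{e:ER} by
\[
v_{q+1}=\tilde v+\eta\tilde W,\qquad
R_{q+1}=(1-\eta^2)\tilde R+\eta'\tilde S+\eta\tilde E+\eta^2\tilde F .
\]
Outside $J$ it coincides with $(\tilde v,\tilde R)$, and $\|v_{q+1}-v_q\|_0\le Cu$.

The factor $1-\eta^2$ vanishes to infinite order when $|t-t_i|\le h_i/2$ for some $i$, and \eqref{e:outside} applies at all other times. Hence $(1-\eta^2)\tilde R=O(u^2/\Lambda)$. Also $\eta'\tilde S=O(u^2/\Lambda)$. Using (R4) once more to pass to the drift $v_{q+1}(z)$, we find a constant $C_2\ge1$ such that at every point
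\begin{equation}\label{e:second}
[v_{q+1}]_{u,\bar\tau/C_2}\le C_2u,\qquad |R_{q+1}|_{u,\bar\tau/C_2}\le C_2u^2/\Lambda,
\end{equation}
where $\bar\tau=\tau/\Lambda^2$ on $J$ and $\bar\tau=\tau/\Lambda$ outside $J$.

\subsubsection*{The new time scale}
Set
\[
\tau_{q+1}(t)=\frac1{2C_2^2}\min\Big\{\frac{\tau(t)}\Lambda,\ \frac{\tau(t)}{\Lambda^2}+\dist(t,J)\Big\}.
\]
This function is $1$-Lipschitz, and $\tau/(2C_2^2\Lambda^2)\le\tau_{q+1}\le\bar\tau/C_2^2$. So \eqref{e:second} and Lemma \ref{l:gevrey}(a) give
\[
[v_{q+1}]_{u,\tau_{q+1}}\le u,\qquad |R_{q+1}|_{u,\tau_{q+1}}\le C_2u^2/\Lambda .
\]
Since $U_{q+2}^2=Ku^2/\Lambda$, this is \eqref{e:induction} for $q+1$ as soon as $K\ge C_2$. Moreover, by \eqref{e:grid},
\[
\int_{I_i}\frac{dt}{\tau_{q+1}}\le C\Big(\Lambda+\frac{(h_i+h_{i+1})\Lambda^2}{\sigma_i}+\int_0^{\sigma_i}\frac{ds}{\sigma_i\Lambda^{-2}+s}\Big)\le C\Lambda .
\]
As $\tau\le1$, the number of intervals $I_i$ which meet $[-1,1]$ is at most $C\int_{-1}^1dt/\tau$. Summing over them, we conclude that \eqref{e:C0} and \eqref{e:tau} hold when $K$ is a large enough absolute constant.

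\subsection{Compact support in time}

Proposition \ref{p:interval} makes no perturbation on an interval where the stress vanishes. The step from $q$ to $q+1$ therefore enlarges the temporal support of the pair on each side by at most $\sup_i|I_i|+\sup_i|J_i|\le\sup\tau_q\le\tau_0\Lambda^{-q}$. Consequently every $(v_q,R_q)$ vanishes for $|t|\ge\frac12+2\tau_0$, and in particular for $|t|\ge\frac34$. This completes the proof of Proposition \ref{p:iterate}.\qed

\end{document}
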